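\documentclass[11pt, oneside]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\w}{\mathbf w}

\begin{document}

\title[Equality in Bonnesen's Bound]{Equality in Bonnesen's Bound by Transferring a Segment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A20, 52A40}
\keywords{Brunn-Minkowski, Bonnesen's inequality, convex bodies, sumset}

\begin{abstract}
Bonnesen sharpened the Brunn-Minkowski inequality for convex bodies
$A,\,B\subseteq\R^d$ to
$$|A+B|\geq \left(M^{1/(d-1)}+N^{1/(d-1)}\right)^{d-1}
\left(\frac{|A|}{M}+\frac{|B|}{N}\right),$$
where $M$ and $N$ are the volumes of the projections of $A$ and $B$
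onto a hyperplane. Freiman, Grynkiewicz, Serra and Stanchescu proved
that the extremal pairs are exactly the stretchings of homothetic
pairs in the direction of projection. We give a short proof of their
theorem. Removing a segment from one summand and adding it to the
other cannot enlarge the sumset. For a segment of the right length, a
single application of the Brunn-Minkowski Theorem to the new pair
yields both Bonnesen's bound and its equality case.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex body} in $\R^d$ is a compact convex set having
interior points. We write
$$A+B=\{\mathbf a+\mathbf b\mid \mathbf a\in A,\,\mathbf b\in B\}$$
for the sumset of $A$ and $B$, and $|A|$ for the volume of $A$. For a
hyperplane slice or projection of a body, $|\cdot|$ stands for
$(d-1)$-dimensional volume. Two bodies $A$ and $B$ are
\emph{homothetic} if $A=\lambda B+\mathbf v$ with $\lambda>0$ and
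$\mathbf v\in\R^d$. The basic estimate for the volume of a sumset is
the following; see \cite[Theorem 7.1.1]{schneider}.

\begin{knowntheorem}[Brunn-Minkowski]\label{thm-bm}
Any two convex bodies $A,\,B\subseteq\R^d$ satisfy
$$|A+B|^{1/d}\geq |A|^{1/d}+|B|^{1/d},$$
with equality exactly when they are homothetic.
\end{knowntheorem}

Bonnesen \cite{bonnesen, bonnesen-fenchel} found two refinements, one
in terms of slices and one in terms of projections. We state them for
$d\geq 2$. On the line they are read as $|A+B|\geq|A|+|B|$, and there
is nothing to characterize, since any two intervals are homothetic
and give equality.

\begin{knowntheorem}[Bonnesen's bound for slices]\label{thm-slices}
Let $M$ and $N$ be the largest volumes of slices of the convex bodies
$A,\,B\subseteq\R^d$, respectively, parallel to a fixed hyperplane.
Then
\begin{equation}\label{bonnesen}
|A+B|\geq \left(M^{1/(d-1)}+N^{1/(d-1)}\right)^{d-1}
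\left(\frac{|A|}{M}+\frac{|B|}{N}\right).
\end{equation}
\end{knowntheorem}

\begin{knowntheorem}[Bonnesen's bound for projections]\label{thm-proj}
Inequality \eqref{bonnesen} is also valid with $M=|\pi(A)|$ and
$N=|\pi(B)|$, for any linear map $\pi:\R^d\to\R^d$ whose kernel is a
line.
\end{knowntheorem}

A \emph{stretching} of a convex body $K$ with respect to $\pi$ is a
body $K+I$, where $I\subseteq\ker\pi$ is a closed segment, possibly a
single point. Our purpose is to give a simple proof of the following
theorem of Freiman, Grynkiewicz, Serra and Stanchescu
\cite[Theorem 1.1]{fgss2}.

\begin{theorem}\label{thm-main}
Suppose $\pi:\R^d\to\R^d$ is a linear map whose kernel is a line.
Convex bodies $A,\,B\subseteq\R^d$ give equality in \eqref{bonnesen},
with $M=|\pi(A)|$ and $N=|\pi(B)|$, if and only if they are
stretchings with respect to $\pi$ of homothetic convex bodies $A'$
and $B'$. Moreover, one may take $A'=A$ or $B'=B$.
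\end{theorem}

In \cite{fgss2} the segment has the form $[0,h]\mathbf u$, for a
fixed vector $\mathbf u$ spanning $\ker\pi$. This makes no difference
in Theorem \ref{thm-main}, as a translation of the segment can be
absorbed by $A'$ or $B'$.

For bodies with a common projection, the bound and the part played by
added segments are classical; see \cite[\S 50]{bonnesen-fenchel} and
\cite[\S 7.7]{schneider}. The planar case of Theorem \ref{thm-main}
is in \cite{fgss1}. The general proof in \cite{fgss2} first shows, by
compression and a limiting argument, that $\pi(A)$ and $\pi(B)$ are
homothetic. It then compares the derivatives of the functions
bounding $A$ and $B$, using an inductive estimate over cubes and a
grid approximation. B\"or\"oczky and Serra \cite{boroczky-serra} gave
a second proof. They determine the equality case of Theorem
\ref{thm-slices} in every dimension by means of Schwarz rounding, and
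pass to projections by Steiner symmetrization and differentiation
almost everywhere. Both proofs invoke Theorem \ref{thm-bm}, with its
equality case, in dimension $d-1$.

We apply Theorem \ref{thm-bm} only once, in dimension $d$. The bound
\eqref{bonnesen} agrees with the Brunn-Minkowski bound when
$|A|/|B|=(M/N)^{d/(d-1)}$, and we aim for this ratio by transferring
a segment from one body to the other. The deduction needs only
Fubini's Theorem, and it proves Theorem \ref{thm-proj} along the way.
It involves no symmetrization, approximation or differentiation of
convex functions, and Theorem \ref{thm-slices} is not used.

The two operations involved are familiar. The effect of stretching on
\eqref{bonnesen} is computed in \cite[Lemma 2.2]{fgss2}. Removing a
segment is a Minkowski subtraction \cite[\S 3.1]{schneider}, and the
volume estimate we use for it is a standard fact about the
covariogram; see \cite{matheron}. What appears to be new is to
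perform the two operations at once, on different summands, before
anything is known about the shape of the bodies.

As in \cite[Theorem 1.2]{fgss2}, Theorem \ref{thm-main} settles the
equality case of Theorem \ref{thm-slices} in the plane. For slices in
higher dimensions, which we do not treat, see \cite{boroczky-serra}.

\begin{theorem}\label{thm-plane}
Suppose a line $H\subseteq\R^2$ through the origin meets each of the
convex bodies $A,\,B\subseteq\R^2$ in a longest chord parallel to
$H$, and put $M=|H\cap A|$ and $N=|H\cap B|$. Equality holds in
\eqref{bonnesen} if and only if, for some linear map
$\pi:\R^2\to\R^2$ with image $H$, the bodies $A$ and $B$ are
stretchings with respect to $\pi$ of homothetic convex bodies $A'$
and $B'$, and
$$\pi(A)=\pi(A')=H\cap A=H\cap A',\qquad
\pi(B)=\pi(B')=H\cap B=H\cap B'.$$
\end{theorem}

Here the position of the segment within $\ker\pi$ has to be left
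free, as it is in our definition. To see this, take for $B$ the unit
disc and $A=B+[-1,1]\mathbf u$, with $\mathbf u$ a unit normal to
$H$.

\section{Equality in the Bound for Projections}\label{sec-main}

This section contains the proof of Theorem \ref{thm-main}. Let $\e$
be a unit vector spanning $\ker\pi$. The map $\pi$ is the orthogonal
projection onto $\e^\perp$ followed by a linear isomorphism from
$\e^\perp$ to $\pi(\R^d)$. This isomorphism multiplies $M$ and $N$ by
a common positive factor, which cancels in \eqref{bonnesen}. We
therefore assume in this section that $\pi$ is the orthogonal
projection onto $\e^\perp$.

\subsection{Brunn-Minkowski Background}

Theorem \ref{thm-bm} is the only result on sumsets that we need. To
make the argument complete from first principles, we recall its
classical proof, due to Kneser and S\"uss \cite{kneser-suss} (see
also \cite[\S 7.1]{schneider}). A reader who accepts Theorem
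\ref{thm-bm} can go directly to \S\ref{sec-segment}.

\begin{proof}[Proof of Theorem \ref{thm-bm}]
Homothetic bodies clearly give equality, and the case $d=1$ is
immediate. Let $d\geq 2$ and assume the inequality in dimension
$d-1$. After translations and a common dilation, $A=\alpha K$ and
$B=\beta L$, where $\alpha,\beta>0$, $\alpha+\beta=1$, and $K$ and
$L$ have volume $1$ and centroid $\mathbf 0$. We must show that
$|A+B|\geq 1$, with equality only if $K=L$.

Fix a unit vector $\w$ and call $\langle\x,\w\rangle$ the height of
$\x$. For $0<\tau<1$, let $k(\tau)$ be the height below which $K$ has
volume $\tau$, and let $a(\tau)>0$ be the volume of the slice of $K$
at that height. Define $l(\tau)$ and $b(\tau)$ in the same way for
$L$. Slice volumes vary continuously between the extreme heights, so
$a$ and $b$ are continuous, $k'=1/a$ and $l'=1/b$. The slice of $A+B$
at height $\alpha k(\tau)+\beta l(\tau)$ contains the corresponding
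combination of the slices of $K$ and $L$. Hence
$$|A+B|\geq\int_0^1
\left(\alpha a^{1/(d-1)}+\beta b^{1/(d-1)}\right)^{d-1}
\left(\frac{\alpha}{a}+\frac{\beta}{b}\right)d\tau.$$
By the arithmetic-geometric mean inequality, the two factors are at
least $a^\alpha b^\beta$ and $a^{-\alpha}b^{-\beta}$, strictly so
unless $a=b$. Thus $|A+B|\geq1$, and equality makes $k-l$ constant.
The constant is zero, because $\int_0^1k$ and $\int_0^1 l$ are the
heights of the two centroids. Letting $\tau\to1$ gives
$\max_K\langle\cdot,\w\rangle=\max_L\langle\cdot,\w\rangle$. As $\w$
was arbitrary, $K=L$.
\end{proof}

\subsection{A Lemma on Segments}\label{sec-segment}

The next lemma records what happens to the volume when a segment is
added or removed.

\begin{lemma}\label{lem-segment}
Let $K\subseteq\R^d$ be a convex body and let $t\geq0$. Put
$I=[0,t]\e$ and $K_t=K\cap(K-t\e)$.
\begin{itemize}
\item[(a)] $|K+I|=|K|+t|\pi(K)|$.
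\item[(b)] $K_t+I\subseteq K$ and $|K_t|\geq|K|-t|\pi(K)|$. If the
last inequality is an equality, then $K_t+I=K$.
\end{itemize}
\end{lemma}

\begin{proof}
The inclusion $K_t+I\subseteq K$ holds by convexity. For
$\x\in\pi(K)$, let $\ell(\x)$ be the length of the chord in which the
line $\x+\R\e$ meets $K$. This line meets $K+I$ in length
$\ell(\x)+t$, and it meets $K_t$ in length
$\max\{\ell(\x)-t,0\}\geq\ell(\x)-t$. Integration over $\pi(K)$ gives
(a) and the inequality in (b).

In case of equality, $\ell(\x)\geq t$ for almost every $\x\in\pi(K)$,
and over each such $\x$ the sets $K_t+I$ and $K$ have the same chord.
So the closed set $K_t+I$ has full measure in $K$. It therefore
contains the interior of $K$, and hence all of $K$.
\end{proof}

\subsection*{Conclusion of the Proof}

We now move a segment from one summand to the other.

\begin{proof}[Proof of Theorems \ref{thm-proj} and \ref{thm-main}]
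Put
$$m=M^{1/(d-1)},\qquad n=N^{1/(d-1)},\qquad
\rho=\frac{1}{m+n}\left(\frac{|A|}{M}+\frac{|B|}{N}\right),$$
so that the right side of \eqref{bonnesen} is $\rho(m+n)^d$. Let
$$t=\frac{|A|}{M}-\rho m=\rho n-\frac{|B|}{N}.$$
Interchanging $A$ and $B$ changes the sign of $t$, so we may assume
$t\geq0$. With $I=[0,t]\e$ and $A_t=A\cap(A-t\e)$, Lemma
\ref{lem-segment} gives $A_t+I\subseteq A$ and
$$|A_t|\geq|A|-tM=\rho m^d,\qquad |B+I|=|B|+tN=\rho n^d.$$
In particular $|A_t|>0$, so $A_t$ is a convex body. By Theorem
\ref{thm-bm},
\begin{equation}\label{chain}
\begin{split}
|A+B|^{1/d}&\geq|A_t+(B+I)|^{1/d}\\
&\geq|A_t|^{1/d}+|B+I|^{1/d}\geq\rho^{1/d}(m+n).
\end{split}
\end{equation}
This is \eqref{bonnesen}.

Suppose that equality holds in \eqref{bonnesen}, and so throughout
\eqref{chain}. Equality in the third step means that $|A_t|=|A|-tM$,
whence $A=A_t+I$ by Lemma \ref{lem-segment}(b). Equality in the
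second step means that $A_t=\lambda(B+I)+\mathbf v$ for some
$\lambda>0$ and $\mathbf v\in\R^d$. Therefore
$$A=(\lambda B+\mathbf v)+(1+\lambda)I,$$
and we can take $A'=\lambda B+\mathbf v$ and $B'=B$.

Conversely, let $A$ and $B$ be stretchings of homothetic bodies. The
projections of those bodies have volumes $m^{d-1}$ and $n^{d-1}$.
Thus, up to translations, $A=mK+[0,r]\e$ and $B=nK+[0,s]\e$, where
$r,s\geq0$ and $K$ is a convex body with $|\pi(K)|=1$. Then
$A+B=(m+n)K+[0,r+s]\e$, and Lemma \ref{lem-segment}(a) gives
\[\frac{|A+B|}{(m+n)^{d-1}}=(m|K|+r)+(n|K|+s)
=\frac{|A|}{M}+\frac{|B|}{N}.\qedhere\]
\end{proof}

\section{Equality in the Bound for Slices when $d=2$}

We derive Theorem \ref{thm-plane} by the reduction in
\cite[Section 3]{fgss2}. It rests on the well-known fact that a
longest chord in a given direction has parallel supporting lines at
its ends. This is \cite[Lemma 3.1]{fgss2}, for which we give the
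standard proof by separation.

\begin{lemma}\label{lem-chord}
If a line $H$ through the origin meets a convex body $A\subseteq\R^2$
in a longest chord parallel to $H$, then $\pi(A)=H\cap A$ for some
linear projection $\pi$ of $\R^2$ onto $H$.
\end{lemma}

\begin{proof}
Write $H\cap A=[\p,\q]$. Two interior points of $A$ differing by
$\q-\p$ would lie on a longer chord, so $A$ and $A+\q-\p$ have
disjoint interiors. They can thus be separated by a line, which must
pass through their common point $\q$. In other words, some nonzero
linear functional $f$ satisfies $f(\p)\leq f(\x)\leq f(\q)$ for all
$\x\in A$. Since $A$ has interior points, $f(\p)<f(\q)$, and the
projection onto $H$ along $\ker f$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-plane}]
If $A$ and $B$ have the stated form, then $M=|\pi(A)|$ and
$N=|\pi(B)|$, and equality follows from Theorem \ref{thm-main}.

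Now assume equality, and label the bodies so that
$|A|/M^2\geq|B|/N^2$. Choose $\pi$ for $A$ by Lemma \ref{lem-chord},
and put $N'=|\pi(B)|$. As $H\cap B\subseteq\pi(B)$, we have
$N'\geq N$. By Theorem \ref{thm-proj} and the assumed equality,
$$0\geq(M+N')\left(\frac{|A|}{M}+\frac{|B|}{N'}\right)-|A+B|
=M(N'-N)\left(\frac{|A|}{M^2}-\frac{|B|}{NN'}\right).$$
The right side would be positive if $N'>N$. Hence $N'=N$ and
$\pi(B)=H\cap B$.

Theorem \ref{thm-main} now applies. After relabelling if necessary,
$A=\lambda B+\mathbf v+I$ with $\lambda>0$ and $I\subseteq\ker\pi$ a
segment. Absorbing $\mathbf v-\pi(\mathbf v)$ into $I$, we may assume
that $\mathbf v\in H$. Take $A'=\lambda B+\mathbf v$ and $B'=B$. Then
\[H\cap A'=\lambda(H\cap B)+\mathbf v=\pi(A')=\pi(A)=H\cap A.
\qedhere\]
\end{proof}

\end{document}
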